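\documentclass[12pt,a4paper]{amsart}
\usepackage[hmargin=30mm,vmargin=27mm]{geometry}
\usepackage{amssymb,enumerate}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{claim}{Claim}
\newtheorem{thmintro}{Theorem}
\newtheorem{corintro}[thmintro]{Corollary}

\newcommand{\inv}{^{-1}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\HH}{\mathcal H}
\DeclareMathOperator{\proj}{proj}

\begin{document}

\title{Open subgroups of Weyl-transitive groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a group acting Weyl-transitively on a thick building of finite rank, for instance a group with a BN-pair, and let $B$ be a chamber stabilizer. We prove that every subgroup of $G$ containing a finite index subgroup of $B$ has finite index in a parabolic subgroup. If $G$ is totally disconnected and $B$ is compact open, this describes the open subgroups of $G$, and extends a theorem of Caprace and Marquis on Kac--Moody groups over finite fields. In that setting we also show, with no further condition on the thickness, that $G$ has the Howe--Moore property as soon as its proper open subgroups are compact.
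\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the open subgroups of groups acting on buildings, and the extent to which parabolic subgroups account for them. The model is the theorem of Tits that, in a group with a BN-pair, every subgroup containing $B$ is parabolic. When $B$ is compact and open, an open subgroup need only contain a finite index subgroup of $B$, and that theorem no longer applies.

We first fix some terminology. Let $X$ be a thick building of type $(W,S)$, with $S$ finite. A group $G$ acting on $X$ by type-preserving automorphisms is \textbf{Weyl-transitive} if it is transitive on the ordered pairs of chambers at each given Weyl distance. Groups with a BN-pair of finite rank are examples. We write $B$ for the stabilizer of a base chamber $C_0$. The \textbf{parabolic subgroups} are the stabilizers of residues, and $P_J$ is the stabilizer of the $J$-residue of $C_0$. By a \textbf{locally compact Weyl-transitive group} we mean one that is totally disconnected and locally compact, with $B$ compact open. Its building is then locally finite. Every closed Weyl-transitive group of automorphisms of a locally finite building is of this kind.

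Open subgroups have been described for several families of such groups. The case of simple algebraic groups over local fields is due to Tits and Prasad \cite{Pra}. Caprace and Marquis \cite{CM} proved that each open subgroup of a complete Kac--Moody group over a finite field has finite index in a parabolic subgroup; their proof depends on root groups. De Medts and Silva \cite{DMS} obtained the same conclusion for the full automorphism groups of irreducible semi-regular locally finite right-angled buildings. For general locally compact Weyl-transitive groups, the best result we know of is due to Caprace and Thom \cite{CT}: a non-compact open subgroup contains a finite index subgroup of some non-spherical parabolic subgroup, provided that $W$ is simply laced, or $3$-spherical with panels of size at least $5$, or $2$-spherical crystallographic with panels of size at least $11$.

Our main result gives the full description in every type and thickness. It requires neither a topology nor local finiteness.

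\begin{thmintro}\label{main}
Let $G$ act Weyl-transitively on a thick building of finite rank. Every subgroup $O\leq G$ with $[B:B\cap O]<\infty$ is a finite index subgroup of some parabolic subgroup.
\end{thmintro}

Thickness cannot be dropped, nor can Weyl-transitivity be weakened to transitivity on chambers. This is shown by the infinite cyclic subgroups of a Coxeter group of type $\tilde A_2$, and of $\mathbf Z/3*\mathbf Z/3$ acting on the trivalent tree. We do not know whether the rank has to be finite.

In the locally compact case we can say more.

\begin{corintro}\label{cor:lc}
Let $O$ be an open subgroup of a locally compact Weyl-transitive group $G$, and let $\kappa$ be the largest number of chambers in a spherical residue.
\begin{enumerate}[(i)]
\item $O$ has index at most $\kappa\,[B:B\cap O]$ in some parabolic subgroup.
\item Only finitely many subgroups of $G$ contain $O$.
\end{enumerate}
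In particular, $G$ satisfies the ascending chain condition on open subgroups.
\end{corintro}

For Kac--Moody groups, \cite{CM} gives the chain condition, and the finiteness of the set of parabolic subgroups containing $O$ with finite index.

The method also applies to Kac--Moody groups over infinite fields. Their open subgroups may meet $B$ in a subgroup of infinite index, so the conclusion takes a different form. Call $J\subseteq S$ \textbf{essential} if none of its irreducible components is spherical, and let $J^\perp$ be the set of elements of $S\setminus J$ that commute with every element of $J$.

\begin{thmintro}\label{thm:fields}
Let $G$ be a split Kac--Moody group over an arbitrary field, or its closure in the automorphism group of its positive building. Let $O\leq G$ contain the pointwise stabilizer of some ball in that building. Then there are $g\in G$, an essential $J\subseteq S$ and a spherical $J'\subseteq J^\perp$ such that
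$$gOg\inv\leq P_{J\cup J'}\qquad\text{and}\qquad P_J\subseteq gOg\inv B.$$
\end{thmintro}

Following \cite{CM}, a locally compact group has \textbf{few open subgroups} if its proper open subgroups are all compact. This is a necessary condition for the \textbf{Howe--Moore property}, which requires every unitary representation without non-zero invariant vectors to be \textbf{mixing}, that is, to have all its matrix coefficients vanish at infinity. We show that for our groups the condition is also sufficient. Say that $W$ is \textbf{minimal non-spherical} if it is infinite and its proper parabolic subgroups are finite; equivalently, $W$ is irreducible affine or compact hyperbolic.

\begin{thmintro}\label{thm:HM}
Let $G$ be a locally compact Weyl-transitive group of minimal non-spherical type. Every unitary representation of $G$ without non-zero finite-dimensional subrepresentations is mixing.
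\end{thmintro}

\begin{corintro}\label{cor:HM}
For a locally compact Weyl-transitive group $G$ with $W$ infinite, the following are equivalent:
\begin{enumerate}[(i)]
\item $G$ has the Howe--Moore property;
\item $G$ has few open subgroups;
\item $W$ is minimal non-spherical, and $G$ has no proper open subgroup of finite index.
\end{enumerate}
They hold for every complete Kac--Moody group of compact hyperbolic type over a finite field which is topologically generated by its root groups.
\end{corintro}

Theorem~\ref{thm:HM} was proved in \cite{CT} when $G$ has Kazhdan's property (T). This covers Kac--Moody groups over $\mathbf F_q$ for $q\geq 11$, and for smaller $q$ in some types. Property (T) can fail in low thickness, see Caprace--Lou\'e--Thom \cite{CLT}; our proof does not use it.

In arbitrary type, the natural extension of Theorem~\ref{thm:HM} would say that a non-mixing representation has a non-zero finite-dimensional subspace invariant under some non-spherical parabolic subgroup. This is proved in \cite{CT} under the conditions recalled above. It is false in general.

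\begin{thmintro}\label{thm:counter}
Let $G$ be a locally compact Weyl-transitive group whose Weyl group is the free product of five groups of order two. Then $G$ has a non-mixing unitary representation in which no non-spherical parabolic subgroup preserves a non-zero finite-dimensional subspace.
\end{thmintro}

The proof of Theorem~\ref{main} rests on two facts about galleries, established in Section~\ref{sec:gal}. First, along a minimal gallery between two chambers of $OC_0$, all but a bounded number of panels lie in a single $O$-orbit each. Second, open normal subgroups of a parabolic subgroup of essential type, and their abstract analogues, are transitive on many spheres (Proposition~\ref{prop:normal}). The second fact takes over the role played in \cite{CM} by Levi factors and unipotent radicals. Section~\ref{sec:open} contains the proofs of the first three statements above, and Section~\ref{sec:unitary} those of the last three.

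\section{Galleries and stabilizers in Weyl-transitive groups}\label{sec:gal}

Throughout, $G$ acts Weyl-transitively on a thick building $X$ of type $(W,S)$, with $S$ finite. We identify $X$ with its set of chambers and write $\delta$ for the Weyl distance. For $H\leq G$, we denote by $H_x$ and $H_R$ the stabilizers of a chamber $x$ and of a residue $R$, and we put $H_{x,y}=H_x\cap H_y$. The $J$-residue of $x$ is $R_J(x)$, and $J^+:=J\cup J^\perp$.

We use the following standard facts freely (see \cite[Chapter~5]{AB}). A gallery of reduced type is minimal, and is determined by its type and its endpoints. Hence $G_{y,z}$ fixes every chamber in the union $[y,z]$ of the minimal galleries from $y$ to $z$. A set of chambers is \textbf{convex} if it contains $[y,z]$ whenever it contains $y$ and $z$. For a residue $R$ and $y\in R$ we have $\proj_R(z)\in[y,z]$. Call $w\in W$ \textbf{$J$-reduced} if it is the shortest element of $W_Jw$; then $y$ is the projection of $z$ on $R_J(y)$ if and only if $\delta(y,z)$ is $J$-reduced. If $I\subseteq J^\perp$, a residue of type $J\cup I$ is a direct product, and its $J$-residues are the chambers of a thick building of type $(W_I,I)$.

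Let $q_s+1$ be the cardinality of an $s$-panel. If $w=s_1\cdots s_k$ is reduced, the sphere $\Sigma_w(y)=\{z\mid\delta(y,z)=w\}$ has cardinality $q_w=q_{s_1}\cdots q_{s_k}=q_{w\inv}$.

\subsection{Coverings by cosets}

B.~H.~Neumann \cite{Neu} proved that if a group is the union of $k$ cosets of subgroups, then one of these subgroups has index at most $k$. We need two consequences.

\begin{lemma}\label{lem:Neumann}
Let $P$ be a group.
\begin{enumerate}[(i)]
\item If $H\leq P$ and $P$ is the union of $k$ sets of the form $aHb$, then $[P:H]\leq k$.
\item If $P$ acts on a set and $F$ is a finite subset whose points have infinite orbits, then $uF\cap F=\varnothing$ for some $u\in P$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $aHb$ is a coset of $b\inv Hb$. For (ii), the elements $u$ with $uF\cap F\neq\varnothing$ form finitely many cosets of point stabilizers, all of infinite index.
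\end{proof}

\subsection{Reduced words in essential type}

\begin{lemma}\label{lem:Speyer}
Let $J$ be essential, and let $\mathbf c$ be a word containing each element of $J$ exactly once. Then $\mathbf c^k$ is reduced for all $k\geq1$.
\end{lemma}

\begin{proof}
For irreducible $J$ this is Speyer's theorem \cite{Spe}. In general, $\mathbf c^k$ is a shuffle of reduced words in the components of $J$.
\end{proof}

The first half of the next proof is a variant of the description in \cite{CM} of the walls at bounded distance from a residue.

\begin{lemma}\label{lem:Cox}
Let $J$ be essential and let $w\in W$ be $J^+$-reduced. Then there is $u\in W_J$ with $\ell(w\inv uw)=2\ell(w)+\ell(u)$.
\end{lemma}

\begin{proof}
We first show that a reflection $t$ with finitely many $W_J$-conjugates belongs to $W_{J^+}$. Consider the geometric representation of $W$, with simple roots $\alpha_s$ and invariant form $(\cdot,\cdot)$. The positive root of $t$ has a finite $W_J$-orbit. Choose $\gamma=\sum\gamma_s\alpha_s$ in this orbit with $\sum\gamma_s$ maximal. Then $\gamma$ is positive, and $(\gamma,\alpha_s)\geq0$ for all $s\in J$.

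Let $I$ be a component of $J$. The form is not positive definite on the span of the $\alpha_s$, $s\in I$. By the Perron--Frobenius theorem, there is thus a vector $v=\sum_{s\in I}v_s\alpha_s$ with all $v_s>0$ such that $(v,\alpha_s)\leq0$ for $s\in I$. The same inequality holds for $s\notin I$, and is strict when $s\notin I^+$. Since
$$0\leq(\gamma,v)=\sum_{s\in S}\gamma_s(\alpha_s,v),$$
the support of $\gamma$ lies in $I^+$. As $I$ was arbitrary, it lies in $J^+$. Hence $t\in W_{J^+}$.

Now let $F$ be the set of reflections whose walls separate $1$ from $w$ in the Coxeter complex. As $w$ is $J^+$-reduced, $F$ is disjoint from $W_{J^+}$. Lemma~\ref{lem:Neumann}(ii) yields $u\in W_J$ with $uFu\inv\cap F=\varnothing$. Concatenate minimal galleries from $w$ to $1$, from $1$ to $u$, and from $u$ to $uw$. The walls they cross have their reflections in $F$, in $W_J$ and in $uFu\inv$ respectively. These three sets are disjoint, so no wall is crossed twice and the concatenation is minimal.
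\end{proof}

\subsection{Stabilizers along a minimal gallery}

\begin{lemma}\label{lem:product}
If $x\in[y,z]$, then $G_x=G_{x,y}G_{x,z}$.
\end{lemma}

\begin{proof}
Let $g\in G_x$. Take a minimal gallery from $y$ to $z$ through $x$, and apply $g$ to its part after $x$. This gives a gallery of the same reduced type from $y$ to $gz$. By Weyl-transitivity, some $h\in G_y$ maps $z$ to $gz$. It maps the first gallery to the second, so it fixes $x$. Thus $h\in G_{x,y}$ and $h\inv g\in G_{x,z}$.
\end{proof}

Let $y=x_0,x_1,\dots,x_k$ be a minimal gallery, and let $\sigma_i$ be the panel containing $x_{i-1}$ and $x_i$. Weyl-transitivity implies that $G_{y,x_{i-1}}$ is transitive on $\sigma_i\setminus\{x_{i-1}\}$. Given $K\leq G_y$, we call the $i$-th step \textbf{defective} for $K$ if $K_{x_{i-1}}$ is not transitive on that set. The \textbf{defect} of $K$ at $y$ is the supremum of the number of defective steps, over all minimal galleries starting at $y$. It does not increase when $K$ is enlarged. The defect of a stabilizer $H_y$ is always taken at $y$; it is constant along the $H$-orbit of $y$.

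\begin{lemma}\label{lem:defect}
A subgroup $K\leq G_y$ of finite index $n$ has defect at most $n-1$.
\end{lemma}

\begin{proof}
Put $n_i=[G_{y,x_i}:K_{x_i}]$, so that $n_0=n$. We have $G_{y,x_i}\leq G_{y,x_{i-1}}$. Therefore $n_i\leq n_{i-1}$, with equality exactly when $G_{y,x_{i-1}}=K_{x_{i-1}}G_{y,x_i}$. This last equation says that the $i$-th step is not defective.
\end{proof}

\subsection{Homogeneous residues}

Let $H\leq G$. A residue $R$ is \textbf{$H$-homogeneous} if it is contained in one $H$-orbit; then $H_R$ is transitive on $R$. Let $J_H(x)$ be the set of $s\in S$ such that the $s$-panel of $x$ is $H$-homogeneous. This set only depends on the orbit $Hx$.

\begin{lemma}\label{lem:hom}
Let $H\leq G$, and let $\Gamma$ be a minimal gallery from $y$ to $z$.
\begin{enumerate}[(i)]
\item The residue $R_J(x)$ is $H$-homogeneous if and only if $J\subseteq J_H(x)$.
\item If a step of $\Gamma$ is not defective for $H_y$, and the reversed step is not defective for $H_z$, then its panel is $H$-homogeneous.
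\item Suppose that $H_y$ and $H_z$ have finite defects $d$ and $d'$. Among any $d+d'+1$ subgalleries of $\Gamma$ with no step in common, there is one, say $\Gamma'$, such that $J_H(x)$ contains the types of all steps of $\Gamma'$ for every $x\in\Gamma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $J\subseteq J_H(x)$, then every $J$-gallery starting at $x$ stays in $Hx$, since $J_H$ is constant on $Hx$. This gives (i), the converse being clear. In (ii), each of the sets $\sigma_i\setminus\{x_{i-1}\}$ and $\sigma_i\setminus\{x_i\}$ lies in one $H$-orbit, and they meet because $X$ is thick. By (ii), one of the subgalleries in (iii) has only $H$-homogeneous panels. Its chambers then lie in one $H$-orbit, and (iii) follows.
\end{proof}

\begin{lemma}\label{lem:parallel}
Let $J$ be essential, and let $R,R'$ be $J$-residues, possibly equal, in the same $J^+$-residue. Suppose that $H_y$ has finite defect for some $y\in R$, and that the groups $H_z$ with $z\in R'$ have bounded defect. Then $R$ is $H$-homogeneous.
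\end{lemma}

\begin{proof}
There is $v\in W_{J^\perp}$ such that, for each $u\in W_J$, some $z\in R'$ satisfies $\delta(y,z)=uv$. By Lemma~\ref{lem:Speyer} we may take for $u$ the element represented by $\mathbf c^k$. Then there is a minimal gallery from $y$ to $z$ which begins with $k$ subgalleries of type $\mathbf c$, all inside $R$. For large $k$, Lemma~\ref{lem:hom}(iii) gives $x\in R$ with $J\subseteq J_H(x)$. Now apply Lemma~\ref{lem:hom}(i).
\end{proof}

\subsection{Normal subgroups of a parabolic subgroup}

Part (i) of the next result is in the spirit of Tits' transitivity lemma for normal subgroups of groups with a BN-pair. Part (ii) concerns the action outside the residue.

\begin{prop}\label{prop:normal}
Let $R$ be a residue of essential type $J$, let $y\in R$, and let $N$ be a normal subgroup of $G_R$ such that $N_y$ has finite defect.
\begin{enumerate}[(i)]
\item $N$ is transitive on $R$.
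\item If $\delta(y,z)$ is $J^+$-reduced, then $G_R=NG_{y,z}$, and no step of a minimal gallery from $y$ to $z$ is defective for $N_y$.
\end{enumerate}
\end{prop}

\begin{proof}
The groups $N_x$ with $x\in R$ are conjugate under $G_R$ and have the same defect. So (i) follows from Lemma~\ref{lem:parallel}.

For (ii), put $w=\delta(y,z)$. Since $y=\proj_R(z)$, we have $G_R\cap G_z=G_{y,z}$. Take $u$ as in Lemma~\ref{lem:Cox}, and use (i) to find $g\in N$ with $\delta(y,gy)=u$. Minimal galleries from $z$ to $y$, from $y$ to $gy$ and from $gy$ to $gz$ concatenate to a gallery of reduced type. Hence $y\in[z,gz]$, and Lemma~\ref{lem:product} gives $G_y=G_{y,z}G_{y,gz}$. Moreover,
$$G_{y,gz}\leq G_R\cap G_{gz}=gG_{y,z}g\inv\leq NG_{y,z}.$$
Thus the group $NG_{y,z}$ contains $G_y$, and by (i) it equals $G_R$.

It follows that $G_y=N_yG_{y,z}$, so $N_y$ is transitive on $\Sigma_w(y)$. If $y=x_0,\dots,x_k=z$ is a minimal gallery, each $\delta(y,x_i)$ is again $J^+$-reduced. So any chamber of $\sigma_i\setminus\{x_{i-1}\}$ is the image of $x_i$ under an element of $N_y$, and such an element fixes $x_{i-1}$.
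\end{proof}

\section{Open and parabolic subgroups of Weyl-transitive groups}\label{sec:open}

\subsection{A geometric version of Theorem~\ref{main}}

Theorems~\ref{main} and~\ref{thm:fields} will both be derived from the following statement.

\begin{thm}\label{thm:geom}
Let $O\leq G$, and let $Y$ be a non-empty convex $O$-invariant set of chambers. Assume that, for each $y\in Y$, the group $O$ contains a normal subgroup of $G_y$ of finite defect.

Then there are an essential $J\subseteq S$, a spherical $J'\subseteq J^\perp$ and an $O$-invariant residue $R^*$ of type $J\cup J'$, such that every $J$-residue of $R^*$ meeting $Y$ is $O$-homogeneous.
\end{thm}

\subsection{Proof of Theorem~\ref{thm:geom}: outline and first observations}

Among all pairs $(y_0,J)$ with $y_0\in Y$ and $J$ an essential subset of $J_O(y_0)$, choose one with $|J|$ maximal. The set $J$ may be empty. Put
$$R_0=R_J(y_0)\qquad\text{and}\qquad R^+=R_{J^+}(y_0).$$
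The residue $R_0$ is $O$-homogeneous by Lemma~\ref{lem:hom}(i).

We shall prove that $O$ stabilizes $R^+$, and then that it has bounded orbits on the factor of $R^+$ of type $J^\perp$. In each case, a failure would produce a homogeneous residue of larger essential type. The choice of a maximal essential type, and the final appeal to a fixed point theorem, are as in \cite{CM}.

\begin{lemma}\label{lem:allparallel}
If $g\in O$ and $y\in Y\cap gR^+$, then $R_J(y)$ is $O$-homogeneous.
\end{lemma}

\begin{proof}
The group $O_y$ has finite defect, and the groups $O_z$ with $z\in gR_0$ all have the defect of $O_{y_0}$. So Lemma~\ref{lem:parallel} applies.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $R$ be an $O$-homogeneous residue, let $y\in R$, and let $K\leq O$ be a normal subgroup of $G_y$. Then $O$ contains the normal closure of $K$ in $G_R$.
\end{lemma}

\begin{proof}
Since $G_R=O_RG_y$, every $G_R$-conjugate of $K$ is an $O_R$-conjugate.
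\end{proof}

\subsection{Proof of Theorem~\ref{thm:geom}: $O$ stabilizes $R^+$}

\begin{lemma}\label{lem:stab}
We have $gR^+=R^+$ for all $g\in O$.
\end{lemma}

\begin{proof}
Suppose that $gR^+\neq R^+$, so that these residues are disjoint. Set
$$z=\proj_{gR^+}(y_0)\qquad\text{and}\qquad y=\proj_{R^+}(z).$$
Then $z\in[y_0,gy_0]$ and $y\in[y_0,z]$, so $y,z\in Y$ by convexity. As $y$ lies on a minimal gallery from $y_0$ to its projection on $gR^+$, we also have $z=\proj_{gR^+}(y)$. Therefore $w=\delta(y,z)$ is non-trivial, and both $w$ and $w\inv$ are $J^+$-reduced.

Let $\Gamma$ be a minimal gallery from $y$ to $z$. Choose a normal subgroup $K$ of $G_y$ of finite defect inside $O$, and let $N$ be its normal closure in the stabilizer of $R_J(y)$. Then $N\leq O$ by Lemmas~\ref{lem:allparallel} and~\ref{lem:closure}. By Proposition~\ref{prop:normal}(ii), no step of $\Gamma$ is defective for $O_y$. The same argument at $z$ shows that no step of the reversed gallery is defective for $O_z$.

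By Lemma~\ref{lem:hom}(ii), the type $s$ of the first step of $\Gamma$ belongs to $J_O(y)$. Since $w$ is $J^+$-reduced, $s\notin J^+$, so $s$ is joined to $J$ in the Coxeter diagram. Hence $J\cup\{s\}$ is an essential subset of $J_O(y)$, which contradicts the choice of $J$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:geom}: conclusion}

By Lemma~\ref{lem:stab}, the group $O$ acts on the building $Z^+$ of type $J^\perp$ whose chambers are the $J$-residues of $R^+$.

\begin{lemma}\label{lem:bounded}
The $O$-orbit of $R_0$ in $Z^+$ is bounded.
\end{lemma}

\begin{proof}
Let $d$ be the defect of $O_{y_0}$, and let $L$ exceed the length of every element of every finite standard parabolic subgroup of $W$. Given $g\in O$, let $z$ be the chamber of $gR_0$ with $\delta(y_0,z)\in W_{J^\perp}$. The length of $\delta(y_0,z)$ is the distance from $R_0$ to $gR_0$ in $Z^+$. As $z\in Oy_0$, the defect of $O_z$ is $d$.

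Suppose that this length is at least $(2d+1)L$. Lemma~\ref{lem:hom}(iii) then gives a chamber $x\in[y_0,z]\subseteq Y\cap R^+$ such that $J_O(x)$ contains the letters of a reduced word of length $L$ in $J^\perp$. These letters form a non-spherical set, which has a non-spherical component $I$. By Lemma~\ref{lem:allparallel}, the essential set $J\cup I$ is contained in $J_O(x)$. This again contradicts the choice of $J$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:geom}]
A group of type-preserving automorphisms with a bounded orbit on a building of finite rank stabilizes a spherical residue; this is the Bruhat--Tits fixed point theorem in the Davis realization \cite[\S12.3]{AB}. So $O$ stabilizes a residue of $Z^+$ of some spherical type $J'\subseteq J^\perp$. Let $R^*\subseteq R^+$ be the corresponding residue of type $J\cup J'$. The last assertion is Lemma~\ref{lem:allparallel}.
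\end{proof}

\subsection{Subgroups containing a finite index subgroup of $B$}

Let $O\leq G$ satisfy $[B:B\cap O]<\infty$, and set
$$m(x)=[G_x:O_x]\qquad\text{and}\qquad Y=\{x\in X\mid m(x)<\infty\}.$$
The set $Y$ is $O$-invariant and contains $C_0$. If $X$ is locally finite, all chamber stabilizers are commensurable and $Y=X$.

\begin{lemma}\label{lem:m}
\begin{enumerate}[(i)]
\item If $y,z\in Y$ and $x\in[y,z]$, then $m(x)\leq m(y)m(z)$. Hence $Y$ is convex.
\item If $O_{C_0}$ fixes a chamber $y$, then $m(y)\leq m(C_0)$ and $q_{\delta(C_0,y)}\leq m(C_0)$.
\item If a panel $\sigma$ contains two chambers of $Y$, then $[G_\sigma:O_\sigma]<\infty$. In particular $\sigma$ is contained in $Y$ and meets finitely many $O$-orbits.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The group $G_{x,y}$ is a union of at most $m(y)$ left cosets of $O_{x,y}$, and $G_{x,z}$ is a union of at most $m(z)$ right cosets of $O_{x,z}$. By Lemma~\ref{lem:product}, $G_x$ is a union of at most $m(y)m(z)$ sets $aO_xb$. Apply Lemma~\ref{lem:Neumann}(i).

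(ii) Let $w=\delta(C_0,y)$. The group $G_{C_0,y}$ contains $O_{C_0}$, and has index $q_w$ both in $B$ and in $G_y$. Thus $q_w\leq m(C_0)$ and $[G_y:O_{C_0}]=m(C_0)$.

(iii) Let $y\neq z$ lie in $\sigma\cap Y$. If $\sigma$ is finite, then $O_y$ already has finite index in $G_\sigma$. If $\sigma$ is infinite, then $O_z$ has only infinite orbits on $\sigma\setminus\{z\}$, so some $g\in O_z\leq O_\sigma$ moves $y$. Then $G_\sigma=G_y\cup G_ygG_y$ is a finite union of sets $aO_\sigma b$, and Lemma~\ref{lem:Neumann}(i) applies again.
\end{proof}

To deal with infinite panels we use Tits' center conjecture, which is now a theorem \cite{MT,LRC,RC}. We only need the case of chamber subcomplexes, for which see also \cite{MW}.

\begin{thm}\label{thm:center}
Let $Y'$ be a non-empty convex set of chambers in a thick spherical building, and let $H$ be a group of type-preserving automorphisms preserving $Y'$. Then either every chamber of $Y'$ has an opposite in $Y'$, or $H$ stabilizes a proper residue.
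\end{thm}

\begin{proof}[Proof of Theorem~\ref{main}]
For $y\in Y$, the normal core of $O_y$ in $G_y$ has finite index, hence finite defect by Lemma~\ref{lem:defect}. As $Y$ is convex, Theorem~\ref{thm:geom} applies. Choose $J$, $J'$ and $R^*$ as there, with $J'$ minimal for the given $J$. The chamber $y_1=\proj_{R^*}(C_0)$ is fixed by $O_{C_0}$, so it lies in $Y$ by Lemma~\ref{lem:m}(ii).

Let $Z$ be the spherical building of type $J'$ formed by the $J$-residues of $R^*$. The convex set $Y\cap R^*$ is a union of $J$-residues, since those which meet $Y$ are homogeneous. It therefore defines a non-empty convex $O$-invariant subset $Y'$ of $Z$. By the minimality of $J'$, the group $O$ stabilizes no proper residue of $Z$. So by Theorem~\ref{thm:center}, each chamber of $Y'$ has an opposite in $Y'$, and hence lies in an apartment contained in $Y'$.

It follows that every panel of $R^*$ which meets $Y$ contains two chambers of $Y$. By Lemma~\ref{lem:m}(iii), such a panel lies in $Y$ and meets finitely many $O$-orbits. By induction on $k$, the chambers of $R^*$ at distance at most $k$ from $Oy_1$ lie in $Y$ and form finitely many $O$-orbits. For large $k$ these are all the chambers of $R^*$, because $Oy_1$ contains $R_J(y_1)$ and $J'$ is spherical. If $x_1,\dots,x_r$ represent the $O$-orbits on $R^*$, we obtain
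$$[G_{R^*}:O]=m(x_1)+\dots+m(x_r)<\infty.\qedhere$$
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:lc}]
Here $Y=X$, and Theorem~\ref{thm:center} is not needed. Let $J$, $J'$ and $R^*$ be given by Theorem~\ref{thm:geom}, and put $y_1=\proj_{R^*}(C_0)$ and $R=R_J(y_1)$. The residue $R^*$ contains at most $\kappa$ residues of type $J$, so $[G_{R^*}:G_R]\leq\kappa$. As $R$ is homogeneous, $[G_R:O_R]=m(y_1)\leq m(C_0)$. This proves (i).

For (ii), let $K=B\cap O$ and $n=[B:K]$. To each subgroup $O'\geq O$ attach $y_1$, $J$ and $J'$ in the same way. By Lemma~\ref{lem:m}(ii), the distance from $C_0$ to $y_1$ is at most $\log_2n$. So only finitely many triples $(y_1,J,J')$ occur, and we may fix one; it determines $R$ and $R^*$. The group $K$ is open in $G_{y_1}$. Let $K_1$ be its normal core in $G_{y_1}$, and let $N$ be the normal closure of $K_1$ in $G_R$. Then $N$ does not depend on $O'$, and $N\leq O'\leq G_{R^*}$ by Lemma~\ref{lem:closure}. By Proposition~\ref{prop:normal}(i), the open subgroup $N$ is transitive on $R$. It thus has finite index in $G_R$ and in $G_{R^*}$, which leaves finitely many possibilities for $O'$.
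\end{proof}

\subsection{Kac--Moody groups over arbitrary fields}

We view the roots of a Kac--Moody group as half-spaces of the fundamental apartment, and call them positive if they contain $C_0$. The root group $U_\alpha$ fixes $\alpha$ pointwise. If a panel $\sigma$ has exactly one chamber $x$ in $\alpha$, then $U_\alpha$ is transitive on $\sigma\setminus\{x\}$. We use property (FPRS) of Caprace and R\'emy \cite[Proposition~4]{CR}: for each $r$, all but finitely many positive root groups fix pointwise the ball of radius $r$ around $C_0$.

\begin{proof}[Proof of Theorem~\ref{thm:fields}]
Let $K$ be the pointwise stabilizer of a ball around $C_0$; it is normal in $B$. Every minimal gallery starting at $C_0$ is a $B$-translate of one in the fundamental apartment. A step of the latter which leaves the positive root $\alpha$ is not defective for $K$ if $U_\alpha\leq K$, and distinct steps leave distinct roots. So $K$ has finite defect by (FPRS).

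Every ball is contained in a ball around any prescribed chamber. Hence $O$ satisfies the hypothesis of Theorem~\ref{thm:geom} with $Y=X$. It remains to choose $g\in G$ with $C_0\in gR^*$.
\end{proof}

\section{Open subgroups and unitary representations}\label{sec:unitary}

From now on, $G$ is a locally compact Weyl-transitive group. Unitary representations are assumed to be strongly continuous.

\subsection{Hecke operators}

Let $\rho$ be a unitary representation of $G$, and let $V$ be its space of $B$-fixed vectors. For $\xi\in V$ and $x=gC_0$ put $\xi_x=\rho(g)\xi$, and define contractions $T_w$ of $V$ by
$$T_w\xi=\frac1{q_w}\sum_{x\in\Sigma_w(C_0)}\xi_x.$$
If $\delta(C_0,gC_0)=w$, then $\la T_w\xi,\xi\ra=\la\rho(g)\xi,\xi\ra$. We have $T_{uv}=T_uT_v$ whenever $\ell(uv)=\ell(u)+\ell(v)$. The operator $p_s=(1+q_sT_s)/(1+q_s)$ is the orthogonal projection on the $P_{\{s\}}$-fixed vectors, so that
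\begin{equation}\label{eq:Ts}
T_s=p_s-q_s\inv(1-p_s).
\end{equation}
If $\ell(sw)<\ell(w)$, then $T_sT_w=q_s\inv T_{sw}+(1-q_s\inv)T_w$. Hence every product of the $p_s$ is a convex combination of the $T_w$.

\subsection{Quasi-periodic products}

The next lemma adapts to the operators \eqref{eq:Ts} the argument by which Sakai \cite{Sak} proved that quasi-periodic products of projections converge strongly.

\begin{lemma}\label{lem:Sakai}
Assume that the $p_s$ have no common non-zero fixed vector. Let $(s_k)_{k\geq1}$ be a sequence in $S$ in which any $L$ consecutive terms include all elements of $S$. Then, for each $\xi_0\in V$, the vectors $\xi_k=T_{s_k}\cdots T_{s_1}\xi_0$ tend to $0$ in norm.
\end{lemma}

\begin{proof}
Put $d_k=\|(1-p_{s_k})\xi_{k-1}\|$ and $\varepsilon_n=\max_s\|(1-p_s)\xi_n\|$. By \eqref{eq:Ts},
\begin{equation}\label{eq:step}
\xi_{k-1}-\xi_k=(1+q_{s_k}\inv)(1-p_{s_k})\xi_{k-1},
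\end{equation}
and $\|\xi_{k-1}\|^2-\|\xi_k\|^2=(1-q_{s_k}^{-2})d_k^2\geq\frac34d_k^2$. So the norms $\|\xi_k\|$ decrease, and $\sum d_k^2<\infty$. Given $s$ and $n$, choose $k$ with $n<k\leq n+L$ and $s_k=s$. Then
$$\|(1-p_s)\xi_n\|\leq d_k+\|\xi_{k-1}-\xi_n\|\leq\tfrac32(d_{n+1}+\dots+d_{n+L}).$$
Therefore $\sum\varepsilon_n^2<\infty$. In particular every weak limit point of $(\xi_n)$ is fixed by all $p_s$, so $\xi_n\to0$ weakly.

If some $\varepsilon_n$ vanishes, then $\xi_n=0$ and we are done. Otherwise, there are infinitely many $n$ with $\varepsilon_n\leq\varepsilon_k$ for all $k\leq n$. For such an $n$ and for $k\leq n$, equation \eqref{eq:step} gives
$$|\la\xi_{k-1}-\xi_k,\xi_n\ra|\leq\tfrac32\varepsilon_{k-1}\varepsilon_n\leq\tfrac32\varepsilon_{k-1}^2.$$
Summing over $j<k\leq n$, we obtain
$$\|\xi_n\|^2\leq|\la\xi_j,\xi_n\ra|+\tfrac32\sum_{k\geq j}\varepsilon_k^2.$$
Let $n\to\infty$ along these indices, and then let $j\to\infty$. This shows that $\lim\|\xi_n\|=0$.
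\end{proof}

\begin{prop}\label{prop:decay}
Suppose that $W$ is minimal non-spherical and that $\rho$ has no non-zero invariant vector. Then $\|T_w\xi\|\to0$ as $\ell(w)\to\infty$, for every $\xi\in V$.
\end{prop}

\begin{proof}
Otherwise, for some $\eta>0$ there are infinitely many reduced words $s_k\cdots s_1$ with $\|T_{s_k}\cdots T_{s_1}\xi\|\geq\eta$. This set of words is stable under deleting the leftmost letter, since the $T_s$ are contractions. By K\"onig's lemma, there is an infinite sequence $(s_k)$ such that $s_k\cdots s_1$ belongs to the set for every $k$. As the proper parabolic subgroups of $W$ are finite, there is $L$ such that every reduced word of length $L$ involves all of $S$. The groups $P_{\{s\}}$ generate $G$, so Lemma~\ref{lem:Sakai} applies and gives a contradiction.
\end{proof}

\subsection{The Howe--Moore property}

The passage to $\pi\otimes\overline\pi$ in the following proof is taken from \cite{CT}.

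\begin{proof}[Proof of Theorem~\ref{thm:HM}]
Let $\pi$ have no non-zero finite-dimensional subrepresentation. Then $\rho=\pi\otimes\overline\pi$ has no non-zero invariant vector \cite[Proposition~A.1.12]{BHV}. Let $v$ be a vector of $\pi$ fixed by an open normal subgroup $K$ of $B$, of index $n$. Let $\xi$ be the $B$-average of $v\otimes\overline v$. For $g\in G$ and $w=\delta(C_0,gC_0)$, we have
$$\la T_w\xi,\xi\ra=\frac1{n^2}\sum_{a,b\in B/K}|\la\pi(ga)v,\pi(b)v\ra|^2\geq\frac1{n^2}|\la\pi(g)v,v\ra|^2.$$
By Proposition~\ref{prop:decay}, the left side tends to $0$ as $g\to\infty$. Since $G$ is totally disconnected, such vectors $v$ form a dense subspace. By polarization, $\pi$ is mixing.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:HM}]
If $O$ is a proper open subgroup, then $\ell^2(G/O)$ contains a non-zero $O$-fixed vector orthogonal to the $G$-fixed ones. Its diagonal coefficient is constant on $O$, so (i) implies (ii). Subgroups of finite index and non-spherical parabolic subgroups are not compact, so (ii) implies (iii).

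Assume (iii). The kernel of a finite-dimensional unitary representation of $G$ is open, because $G$ is totally disconnected. By Lemma~\ref{lem:defect} and Proposition~\ref{prop:normal}(i) with $R=X$, this kernel is transitive on $X$. It thus has finite index, and equals $G$. Now (i) follows from Theorem~\ref{thm:HM}.

Finally, let $G$ be a Kac--Moody group as in the statement, and let $N$ be an open normal subgroup. By (FPRS), $N$ contains all but finitely many positive root groups. By Lemma~\ref{lem:Speyer}, each $W$-orbit of roots contains infinitely many positive roots. So $N$ contains all root groups, and $N=G$. Hence (iii) holds.
\end{proof}

\subsection{A counterexample in free type}

Lemma~\ref{lem:Sakai} fails without quasi-periodicity. The lemma below, and the gluing that follows it, reproduce the construction of divergent products of projections by Paszkiewicz \cite{Pas}, in the form given by Kopeck\'a and M\"uller \cite{KM}. We include the details because we need the ranges to meet trivially.

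\begin{lemma}\label{lem:KM}
Let $\varepsilon>0$. There are a finite-dimensional Hilbert space $E$, orthonormal vectors $u,v\in E$ and orthogonal projections $a,b,p$ of $E$, with the following properties. The range of $p$ is spanned by $u$ and $v$; the three ranges have pairwise trivial intersections; and some product $\psi$ of factors $a,b,p$ satisfies $\|\psi u-v\|<\varepsilon$.
\end{lemma}

\begin{proof}
Choose $k$ with $\cos^k(\pi/2k)>1-\varepsilon$. Let $E$ have an orthonormal basis consisting of $u$, $v$ and vectors $f_j,f'_j$ for $1\leq j\leq k$. Put $h_j=\cos(j\pi/2k)u+\sin(j\pi/2k)v$, and let $\hat h_j$ be the projection on $\mathbf Ch_j$. Then $\hat h_k\cdots\hat h_1u=\cos^k(\pi/2k)v$. So it suffices to approximate each $\hat h_j$, to a prescribed accuracy, by a product of factors $a,b,p$.

We choose numbers $\eta_1,\dots,\eta_k>0$ in turn. Let $a_j$ be the projection on the span of the vectors $h_i+\eta_if_i$ with $i\leq j$. If $\eta_j$ were $0$, the ranges of $a_j$ and $p$ would meet in $\mathbf Ch_j$, and the powers of $pa_jp$ would converge to $\hat h_j$. Moreover $a_j$ depends continuously on $\eta_j\geq0$. We may thus choose $r_j$, and then $\eta_j>0$, so that $(pa_jp)^{r_j}$ is as close to $\hat h_j$ as required.

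Put $a=a_k$, and choose orthonormal vectors $g_1,\dots,g_k$ such that the first $j$ of them span the range of $a_j$. For an integer $M\geq2$, let $\lambda_i=\exp(-M^{2i-2k-1})$, and let $b$ be the projection on the span of the vectors $\sqrt{\lambda_i}\,g_i+\sqrt{1-\lambda_i}\,f'_i$. Then $aba\,g_i=\lambda_ig_i$, and so $(aba)^{M^{2k-2j}}\to a_j$ as $M\to\infty$. For large $M$ we obtain the desired approximations. The ranges meet trivially because $\eta_i>0$ and $\lambda_i<1$ for all $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:counter}]
Let $V_0$ be a Hilbert space with orthonormal basis $(e_i)_{i\geq1}$. For each $i$, take $E_i$, $a^{(i)}$, $b^{(i)}$ and $\psi_i$ from Lemma~\ref{lem:KM}, with $\varepsilon=2^{-i-1}$, $u=e_i$ and $v=e_{i+1}$. Let $E_i'$ be the orthogonal complement of $e_i,e_{i+1}$ in $E_i$, and put $V=V_0\oplus\bigoplus_iE_i'$. Spaces $E_i$ whose indices have the same parity are pairwise orthogonal in $V$. Let $(p_s)_{s\in S}$ consist of the projection on $V_0$ and the four projections
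$$\sum_{i\text{ odd}}a^{(i)},\qquad\sum_{i\text{ odd}}b^{(i)},\qquad\sum_{i\text{ even}}a^{(i)},\qquad\sum_{i\text{ even}}b^{(i)}.$$
Their ranges have pairwise trivial intersections. This follows from the lemma, once one notes that two ranges of opposite parities can only meet inside $V_0$. Each $\psi_i$ is the restriction to $E_i$ of a product of the $p_s$. Hence, for each $i$, there is a product $\Psi_i$ of the $p_s$ with $\|\Psi_ie_1-e_{i+1}\|<1/2$.

Define $T_s$ by \eqref{eq:Ts}, and $T_w$ as the product of the $T_s$ along the unique reduced word for $w$.

\begin{claim}
There is a unitary representation $(\pi,\HH)$ of $G$ whose space of $B$-fixed vectors is $V$, whose Hecke operators are the $T_w$, and such that the translates of $V$ span a dense subspace.
\end{claim}

This is a special case of the main result of \cite{CLT}, and can be checked directly in free type. We construct isometries $\iota_x\colon V\to\HH$, for $x\in X$, with $\iota_x^*\iota_y=T_{\delta(x,y)}$. For a single $s$-panel $\sigma$, take unit vectors $(\omega_x)_{x\in\sigma}$ with sum $0$ and mutual inner products $-1/q_s$, and set
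$$\iota_x\xi=p_s\xi\oplus\bigl((1-p_s)\xi\otimes\omega_x\bigr).$$
Then $\iota_x^*\iota_y=T_s$ for $x\neq y$, and $\sum_{y\in\sigma\setminus\{x\}}\iota_y=q_s\iota_xT_s$.

The incidence graph of chambers and panels is a tree. We can therefore list the panels so that each one after the first meets the union of the preceding ones in a single chamber $x$. At each stage, glue the new Hilbert space to the old one along $\iota_xV$, keeping the two complements orthogonal. For an old chamber $y$ and a new chamber $z$ we get $\iota_y^*\iota_z=\iota_y^*\iota_x\iota_x^*\iota_z=T_{\delta(y,z)}$. Let $\HH$ be the closed span of all the $\iota_xV$, and put $\pi(g)\iota_x\xi=\iota_{gx}\xi$. By induction on the length of $w=\delta(C_0,x)$, the $B$-average of $\iota_x\xi$ is $\iota_{C_0}T_w\xi$. The claim follows on identifying $V$ with $\iota_{C_0}V$.

\begin{claim}
The representation $\pi$ is not mixing.
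\end{claim}

Put $\xi=e_1$. As $\Psi_i$ is a convex combination of the $T_w$, there is $w_i\in W$ with $\operatorname{Re}\la T_{w_i}\xi,e_{i+1}\ra>1/2$. By Bessel's inequality, each $w$ occurs finitely often among the $w_i$. So $\|T_w\xi\|>1/2$ for infinitely many $w$. If $\pi$ were mixing, there would be a number $k$ such that, for each chamber $x$, at most $k$ chambers $y$ satisfy $|\la\xi_x,\xi_y\ra|>1/8$. Expanding the square would give $\|T_w\xi\|^2\leq1/8+k/q_w$, a contradiction when $w$ is long.

\begin{claim}
No non-spherical parabolic subgroup preserves a non-zero finite-dimensional subspace of $\HH$.
\end{claim}

It suffices to treat $P_J$ for $J=\{s,t\}$ with $s\neq t$. Note that $J$ is essential and $J^+=J$. Suppose that $P_J$ preserves a finite-dimensional subspace $F$, and let $0\neq\zeta\in F$. The kernel $N$ of the action on $F$ is an open normal subgroup of $P_J$. Choose a chamber $z$ such that $\zeta$ is not orthogonal to $\iota_zV$, and let $y$ be the projection of $z$ on $R_J(C_0)$. The group $G_{y,z}$ fixes $\iota_zV$ pointwise, so the $G_{y,z}$-average $\zeta'\in F$ of $\zeta$ is non-zero. By Proposition~\ref{prop:normal}(ii) we have $P_J=NG_{y,z}$, and hence $P_J$ fixes $\zeta'$. Thus $\zeta'$ lies in $V$ and in the ranges of both $p_s$ and $p_t$, which is impossible.
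\end{proof}

\end{document}
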